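\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\cl{\textnormal{cl}}
\def\id{\textnormal{id}}
\def\asdim{\textnormal{asdim}}

\begin{document}

\title{Commutator subgroups as Lipschitz retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari and Zhuang showed that the Cayley graph of the commutator subgroup of a
group $G$, generated by all commutators, is large scale simply connected when $G$
is finitely presented, and one-ended when $G$ is torsion-free, nonelementary and
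word-hyperbolic. We give short proofs of both theorems. The first comes from a
Lipschitz retraction of a Cayley graph of $G$ itself. The second comes from the
pigeonhole principle, applied to three diverging rays.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with commutator subgroup $G'$, and let $S$ be the set of
nontrivial commutators $[a,b]=aba^{-1}b^{-1}$ with $a,b\in G$. We write $C_S(G')$
for the corresponding Cayley graph of $G'$, with edges of length $1$. This graph
is usually not locally finite. Its large scale connectivity was studied by
Calegari and Zhuang \cite{CZ}, and the purpose of this paper is to simplify the
proofs of their two main theorems. We prove the first in
\S~\ref{simple_section}, where the terminology is recalled.

\begin{thmA}
For every finitely presented group $G$, the graph $C_S(G')$ is large scale simply
connected.
\end{thmA}

The proof consists of two observations about the Cayley graph $\Gamma$ of the
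\emph{whole} group $G$ with respect to $S\cup T$, where $T$ is a suitable finite
generating set:
\begin{enumerate}
\item Loops in $\Gamma$ can be filled by loops of bounded length, because
relations of length at most $5$ convert each commutator into a word in $T$.
\item There is a Lipschitz retraction of $\Gamma$ onto $C_S(G')$, because moving
one letter past an arbitrarily long word costs only one commutator.
\end{enumerate}
So we fill a loop in $\Gamma$, and then retract the filling.

The proof in \cite{CZ} treats free groups first, using generators for mapping
class groups and pinching of surfaces. It then passes to the general case by
tubing surfaces in a $4$-manifold. An alternative for free groups, by rewriting
systems, is mentioned in \cite[\S~3]{CZ} and attributed to Bartholdi. Theorem~A can
also be deduced from Miller's theorem \cite{Miller} that the relations among
commutators, modulo certain universal ones, form the group $H_2(G;\Z)$; the work
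then lies in Miller's theorem. The argument here uses none of these results. It
involves no surfaces, no second homology and no reduction to free groups.

The ingredients are classical. The identities behind (1) are the usual commutator
expansions, which also underlie \cite{Miller}. The map in (2) is the one used in
Reidemeister--Schreier rewriting \cite[\S~2.3]{MKS}, and the idea of passing
finiteness properties to coarse retracts is due to Alonso \cite{Alonso}. A related
splitting off of the abelianization, for asymptotic cones of
conjugation-invariant word norms, appears in Karlhofer \cite{Karlhofer}.

The second theorem, proved in \S~\ref{hyperbolic_section}, is about ends.

\begin{thmB}
For every nonelementary word-hyperbolic group $G$, the graph $C_S(G')$ is
one-ended. That is, it is unbounded, and each $r>0$ admits an $R\ge r$ such that
any two points at distance at least $R$ from $\id$ are connected by a path staying
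at distance at least $r$ from $\id$.
\end{thmB}

In \cite{CZ} this is proved for torsion-free $G$, with a remark on how to allow
torsion; see also Zhuang's thesis \cite{Zhuang}. The shape of our connecting path
is taken from \cite{CZ}. There, a new counting quasimorphism is built for each
pair of points, and the main task is to control it uniformly. We fix three
quasimorphisms once and for all, and need no such control. Their existence, due to
Epstein and Fujiwara \cite{EF}, is the only consequence of hyperbolicity that we
use. In \S~\ref{asymptotic_section} we recover the known consequence for
asymptotic dimension.

\section{Definitions and basic properties}\label{definition_section}

If $U$ generates a group $H$, then $C_U(H)$ is the graph with vertex set $H$ in
which distinct $g,h$ are joined by one edge when $g^{-1}h\in U^{\pm1}$. The
\emph{label} of this edge, oriented from $g$ to $h$, is $g^{-1}h$. A word in
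$U^{\pm1}\cup\{\id\}$ determines an edge path from any vertex; letters equal to
$\id$ contribute constant paths.

We write $d$ for the metric on $C_S(G')$, and $\cl(g)=d(\id,g)$ for the
\emph{commutator length} of $g\in G'$. The set $S$ is closed under inversion and
under conjugation by $G$. Hence $\cl$ is invariant under conjugation by $G$, and
both left and right multiplication by an element of $G'$ preserve $d$ on $G'$.

The rest of this section is not needed for Theorem~A.

\begin{definition}
A \emph{homogeneous quasimorphism} is a function $\phi:G\to\R$ such that
$\phi(g^n)=n\phi(g)$ for all $g\in G$ and $n\in\Z$, and whose \emph{defect}
$$D(\phi)=\sup_{g,h\in G}|\phi(gh)-\phi(g)-\phi(h)|$$
is finite. These functions form a vector space $Q(G)$, which contains the space
$H^1(G;\R)$ of homomorphisms.
\end{definition}

The following facts are standard.

\begin{lemma}\label{qm_lemma}
Let $\phi\in Q(G)$.
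\begin{enumerate}
\item For $g,h\in G'$ we have $|\phi(g)-\phi(h)|\le 4D(\phi)\,d(g,h)$.
\item If $\phi$ vanishes on $G'$, then $\phi$ is a homomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\phi(x^{-1})=-\phi(x)$, we have
$|\phi(gaba^{-1}b^{-1})-\phi(g)|\le 4D(\phi)$, which gives (1). For (2), let
$g,h\in G$ and write $(gh)^n=g^nh^nc_n$ with $c_n\in G'$. Then
$n|\phi(gh)-\phi(g)-\phi(h)|\le 2D(\phi)$ for all $n\ge1$.
\end{proof}

\section{Large scale simple connectivity}\label{simple_section}

\begin{definition}[Gromov \cite{Gromov}]
A metric space $Y$ is a \emph{thickening} of $X$ if it contains $X$ isometrically
and lies within bounded distance of $X$. We call $X$ \emph{large scale simply
connected} if each thickening of $X$ has a simply connected thickening.
\end{definition}

For a connected graph $X$ and an integer $K$, let $X[K]$ be the $2$-complex
obtained by attaching a disk along every edge loop of length at most $K$. As in
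\cite{CZ}, we use the following standard criterion, whose proof is recalled in
Remark~\ref{criterion_remark}:
\begin{quote}
\emph{If $X[K]$ is simply connected for some $K$, then $X$ is large scale simply
connected.}
\end{quote}

We begin with observation (1) of the introduction.

\begin{lemma}\label{filling_lemma}
Suppose $G$ has a presentation with generating set $T$ and relators of length at
most $K$, where $K\ge5$. Let $\Gamma=C_{S\cup T}(G)$. Then $\Gamma[K]$ is simply
connected.
\end{lemma}
\begin{proof}
Loops in the subgraph $C_T(G)$ are null-homotopic in $\Gamma[K]$, since every
relator bounds a disk. So it suffices to show that each edge labeled $[a,b]$ is
homotopic in $\Gamma[K]$, rel endpoints, to a path in $C_T(G)$.

We induct on $|a|+|b|$, where $|\cdot|$ is word length in $T$. There is nothing to
prove if $a$ or $b$ is trivial. Otherwise one of the following applies, with
$t\in T^{\pm1}$:
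\begin{align*}
[a,b]&=a\cdot b\cdot a^{-1}\cdot b^{-1}
  &&\text{if } |a|=|b|=1,\\
[a,b]&=t\cdot[a',b]\cdot t^{-1}\cdot[t,b]
  &&\text{if } a=ta' \text{ and } |a'|=|a|-1\ge1,\\
[a,b]&=[a,t]\cdot t\cdot[a,b']\cdot t^{-1}
  &&\text{if } b=tb' \text{ and } |b'|=|b|-1\ge1.
\end{align*}
Each identity describes a loop of length at most $5$ in $\Gamma$, so our edge is
homotopic to the path spelled by the right-hand side. Every letter of that path
either lies in $T^{\pm1}$ or is a commutator covered by the inductive hypothesis.
\end{proof}

Next we construct the retraction.

\begin{lemma}\label{retraction_lemma}
Let $G$ be finitely generated. There are a finite generating set $T$, an integer
$L\ge1$ and a map $p:G\to G'$, equal to the identity on $G'$, such that
$$d(p(g),p(gx))\le L\quad\text{for all } g\in G \text{ and } x\in S\cup T.$$
\end{lemma}
\begin{proof}
Write $G/G'$ as a finite direct sum of cyclic groups. Lift a generator of each
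summand to $G$, and add finitely many elements of $G'$ to obtain a generating set
$T=\{t_1,\dots,t_k\}$ of $G$. Let $n_i\in\{1,2,\dots,\infty\}$ be the order of
$t_i$ in $G/G'$. Each coset $gG'$ has a unique representative of the form
$$\overline g=t_1^{e_1}\cdots t_k^{e_k},\qquad e_i\in\Z,\quad
0\le e_i<n_i \text{ whenever } n_i<\infty.$$
Define $p(g)=g\,\overline g^{\,-1}$, and choose $L\ge1$ with
$L\ge 1+\cl(t_i^{n_i})$ whenever $n_i<\infty$. Then $p$ is the identity on $G'$,
and
$$d(p(g),p(gx))=\cl\big(\overline g\,x\,\overline{gx}^{\,-1}\big).$$

If $x\in S$ then $\overline{gx}=\overline g$, so this distance is $1$.

If $x=t_i$, write $\overline g=u\,t_i^{e_i}v$, where $u$ and $v$ are the products
of the earlier and the later factors. Since $vt_i=[v,t_i]\,t_iv$, we have
$$\overline g\,t_i=c\cdot u\,t_i^{e_i+1}v,$$
where $c$ is a conjugate of $[v,t_i]$. If $e_i+1\ne n_i$, then
$u\,t_i^{e_i+1}v=\overline{gt_i}$, and the distance is $\cl(c)\le1$. If
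$e_i+1=n_i$, then $uv=\overline{gt_i}$, and the distance is
$\cl(c\cdot u\,t_i^{n_i}u^{-1})\le L$.
\end{proof}

\begin{thmA}
For every finitely presented group $G$, the graph $C_S(G')$ is large scale simply
connected.
\end{thmA}
\begin{proof}
Take $T,L,p$ from Lemma~\ref{retraction_lemma}. A finitely presented group has a
finite presentation on every finite generating set, so Lemma~\ref{filling_lemma}
applies to $\Gamma=C_{S\cup T}(G)$ for some $K$.

Put $C=C_S(G')$, a subgraph of $\Gamma$. Extend $p$ to a retraction $\Gamma\to C$
by sending each edge to a geodesic between the images of its endpoints. Edge loops
of length at most $K$ go to edge loops of length at most $KL$, so $p$ extends
further to a map $\Gamma[K]\to C[KL]$. Any loop in $C$ is null-homotopic in
$\Gamma[K]$. Composing a null-homotopy with $p$, which fixes the loop, shows that
it is null-homotopic in $C[KL]$. Thus $C[KL]$ is simply connected.
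\end{proof}

\begin{remark}\label{criterion_remark}
For completeness we prove the criterion. Suppose $X[K]$ is simply connected, and
let $Y$ be a thickening of $X$. Embed $Y$ isometrically in a Banach space. Choose
$\lambda>K$ so large that the open balls $B_v$ of radius $\lambda$ about the
vertices $v$ of $X$ cover $Y$. Their union $Z$ is a path-connected thickening of
$Y$.

If $B_v$ meets $B_w$, then $B_v\cup B_w$ is star-shaped, and it contains a
geodesic of $X$ from $v$ to $w$. Given a loop in $Z$, cut it into arcs each lying
in one ball, and insert detours to the centers of these balls. Between consecutive
centers $v,w$ the loop now stays in $B_v\cup B_w$, so it is homotopic in $Z$ to an
edge loop of $X$. Finally, every edge loop of length at most $K$ lies in a single
ball, so the inclusion $X\to Z$ extends over $X[K]$. Hence $Z$ is simply
connected.
\end{remark}

\section{Word-hyperbolic groups}\label{hyperbolic_section}

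A word-hyperbolic group is \emph{nonelementary} if it is not virtually cyclic. We
quote one result about such groups.

\begin{theorem}[Epstein--Fujiwara \cite{EF}]\label{EF_theorem}
If $G$ is nonelementary and word-hyperbolic, then $Q(G)/H^1(G;\R)$ is infinite
dimensional.
\end{theorem}

The statement in \cite{EF} is that the bounded cohomology $H^2_b(G;\R)$ is
infinite dimensional. This is equivalent, since $Q(G)/H^1(G;\R)$ is the kernel of
$H^2_b(G;\R)\to H^2(G;\R)$ (see \cite[Thm.~2.50]{scl}), and $H^2(G;\R)$ is finite
dimensional for finitely presented $G$.

\begin{lemma}\label{ray_lemma}
Suppose $Q(G)/H^1(G;\R)$ has dimension at least $k$. Then there are
$a_1,\dots,a_k\in G'$ and $\phi_1,\dots,\phi_k\in Q(G)$ with
$\phi_i(a_j)=\delta_{ij}$. Moreover, for some $\epsilon>0$,
\begin{equation}\label{diverge}
d(a_i^m,a_j^n)\ge\epsilon(m+n)\quad\text{whenever } i\ne j \text{ and } m,n\ge0.
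\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{qm_lemma}(2), some $k$-dimensional subspace $V\subset Q(G)$
restricts injectively to $G'$. The evaluations at points of $G'$ therefore span
$V^*$. Choose $a_1,\dots,a_k$ whose evaluations form a basis, and let
$\phi_1,\dots,\phi_k$ be the dual basis of $V$. The function $\phi_i-\phi_j$ takes
the value $m$ at $a_i^m$ and $-n$ at $a_j^n$, so \eqref{diverge} follows from
Lemma~\ref{qm_lemma}(1).
\end{proof}

\begin{thmB}
For every nonelementary word-hyperbolic group $G$, the graph $C_S(G')$ is
one-ended.
\end{thmB}
\begin{proof}
Take $a_1,a_2,a_3$ and $\epsilon$ from Lemma~\ref{ray_lemma}, and let
$\ell=\max_i\cl(a_i)$. By \eqref{diverge} we have $\cl(a_i^m)\ge\epsilon m$, so
the graph is unbounded. Given $r>0$, set
$$r'=r+\ell,\qquad R=r'+2r'\ell/\epsilon.$$
We join any two vertices at distance at least $R$ from $\id$; replacing $R$ by
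$R+1$ then takes care of interior points of edges.

Say that an index $i$ is \emph{blocked} for $g\in G'$ if $\cl(ga_i^m)<r'$ for some
$m\ge0$. If $\cl(g)\ge R$, then at most one index is blocked for $g$. Indeed,
suppose that $\cl(ga_i^m)<r'$ and $\cl(ga_j^n)<r'$ with $i\ne j$. Then
$$\epsilon m\le d(a_i^m,a_j^n)=d(ga_i^m,ga_j^n)<2r',$$
and so $\cl(g)\le\cl(ga_i^m)+m\ell<R$.

Now let $\cl(g),\cl(h)\ge R$. One of the three indices $i$ is blocked for neither
$g$ nor $h$; put $a=a_i$. Joining consecutive terms of $g,ga,ga^2,\dots$ by
geodesics gives a ray at distance at least $r'-\ell=r$ from $\id$. The same holds
for $h,ha,ha^2,\dots$.

It remains to connect the two rays. Let $g=x_0,x_1,\dots,x_q=h$ be any edge path.
By right invariance, $x_0a^N,\dots,x_qa^N$ is an edge path from $ga^N$ to $ha^N$.
Since $\cl(x_ja^N)\ge\epsilon N-\cl(x_j)$, it stays at distance at least $r$ from
$\id$ once $N$ is large.
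\end{proof}

\begin{remark}
The proof applies to any group $G$ with $\dim Q(G)/H^1(G;\R)\ge2$. In that case
the three elements $a_1,a_1^{-1},a_2$ satisfy an inequality of the form
\eqref{diverge}, by Lemma~\ref{qm_lemma}(1) applied to $\phi_1$ and
$\pm\phi_1-\phi_2$.
\end{remark}

\section{Asymptotic dimension}\label{asymptotic_section}

In \cite{CZ}, Theorems~A and~B are combined with a theorem of Fujiwara and Whyte
to show that $C_S(G')$ has asymptotic dimension at least $2$ for $G$ torsion-free,
nonelementary and word-hyperbolic. The stronger statement below is due to Zhuang
\cite{Zhuang}, and is generalized in \cite{KKMMM}. We include it because it
follows at once from Lemma~\ref{ray_lemma}. We use the standard facts that
$\asdim\,\Z^k=k$, and that a space has asymptotic dimension at least that of any
space quasi-isometrically embedded in it \cite{BD}.

\begin{corollary}
If $G$ is nonelementary and word-hyperbolic, then $\Z^k$ embeds
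quasi-isometrically in $C_S(G')$ for every $k$. In particular,
$\asdim\,C_S(G')=\infty$.
\end{corollary}
\begin{proof}
With $a_i,\phi_i$ as in Lemma~\ref{ray_lemma}, let
$f(m_1,\dots,m_k)=a_1^{m_1}\cdots a_k^{m_k}$. Since $d$ is left and right
invariant, $f$ is Lipschitz. On the other hand,
$|\phi_i(f(m))-m_i|\le(k-1)D(\phi_i)$, so Lemma~\ref{qm_lemma}(1) gives
$$|m_i-m_i'|\le 4D(\phi_i)\,d(f(m),f(m'))+2(k-1)D(\phi_i)$$
for every $i$ and all $m,m'\in\Z^k$.
\end{proof}

\end{document}
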